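\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\kapbar}{\overline{\kappa}}
\newcommand{\otimesM}{\overset{M}{\otimes}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}
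\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Somekawa $K$-groups over deeply ramified fields]{Somekawa $K$-groups over deeply ramified fields and the Kato homology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $p$-part of the finiteness conjecture of Colliot-Th\'el\`ene and Raskind-Spiess over deeply ramified extensions of a local field, such as $\Q_p(\mu_{p^\infty})$. Over such a field, the Somekawa $K$-group of two or more abelian varieties is the direct sum of a finite group and a $p$-divisible group, with no assumption on their reduction. The same follows for the Albanese kernel of a product of curves with rational points. The corresponding Mackey product can be infinite modulo $p$. A similar trace argument computes the $0$-th Kato homology group over every field of finite $p$-rank.
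\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a local field with finite residue field of characteristic $p$. For abelian varieties $A_1,\ldots,A_n$ over a field $F$, let $K(F;A_1,\ldots,A_n)$ denote the Somekawa $K$-group (\cite{Som90}). Suppose that $X=X_1\times\cdots\times X_d$ is a product of projective smooth and geometrically irreducible curves over $F$ with $X_i(F)\neq\emptyset$, and let $J_i$ be the Jacobian variety of $X_i$. Then the Albanese kernel $T(X)\subset CH_0(X)$ decomposes as
\begin{equation}\label{eq:T}
T(X)\simeq\bigoplus_{n=2}^d\ \bigoplus_{i_1<\cdots<i_n}K(F;J_{i_1},\ldots,J_{i_n})
\end{equation}
(\cite[Cor.~2.4.1]{RS00}). Colliot-Th\'el\`ene's conjecture on the Albanese kernel (\cite{CT95}) thus leads to the following.

\begin{conj}[{cf.~\cite{CT95}, \cite{RS00}}]\label{conj:RS}
If $k$ has characteristic $0$ and $n\ge2$, then $K(k;A_1,\ldots,A_n)$ is the direct sum of a finite group and a divisible group.
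\end{conj}

The difficult part is the one at $p$; for the other primes, see \cite{RS00} and \cite{SS10}. Raskind and Spiess proved the conjecture for split semi-ordinary reduction. Gazaki and Leal \cite{GL22} treated elliptic curves with good reduction, at most one of which is supersingular. Both proofs take place in the Mackey product, of which the Somekawa $K$-group is a quotient.

In this paper, we allow arbitrary abelian varieties, and replace $k$ by a \emph{deeply ramified} algebraic extension $F$ in the sense of Coates and Greenberg \cite{CG96} (see Definition~\ref{def:deep}). Examples are $k(\mu_{p^\infty})$ and all ramified $\Z_p$-extensions in characteristic $0$, and the perfect closure of $k$ in characteristic $p$.

\begin{thm}[Proposition~\ref{prop:split} and Theorem~\ref{thm:main}]\label{thm:intro}
Let $F$ be a deeply ramified extension of $k$, and $A_1,\ldots,A_n$ abelian varieties over $F$ with $n\ge2$.
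\begin{enumerate}
\item The group $K(F;A_1,\ldots,A_n)$ is the direct sum of a finite $p$-group and a $p$-divisible group.
\item If every $A_i$ has split semi-abelian reduction, then it is $p$-divisible.
\end{enumerate}
\end{thm}

Any number of the $A_i$ may be supersingular, and in (1) they may need a wildly ramified extension to acquire semi-abelian reduction. By \eqref{eq:T}, the theorem applies to $T(X)$ (Corollary~\ref{cor:T}). The finite summand can be non-zero for every $n$ (Example~\ref{ex:nonzero}). We do not prove Conjecture~\ref{conj:RS} over $k$ itself. What follows over $k$ is that a subgroup of finite index in $K(k;A_1,\ldots,A_n)$ becomes infinitely $p$-divisible in the cyclotomic tower.

Our starting point is the work of Hiranouchi and Sugiyama \cite{HS25a}, who study Mackey products with the Witt group $W_r$ by means of the surjectivity of its trace maps. Over a deeply ramified field, formal groups have the same property (\cite{Tat67}, \cite{CG96}), and (2) follows from it. Part (1) needs more, because the Mackey product can be infinite modulo $p$ (Proposition~\ref{prop:infinite}). In the terminology of \cite[Sect.~5]{HS25a}, the reciprocity is \emph{not} killed by $p$. We obtain the missing relations by lifting curves from the fixed loci of inertia groups in the special fiber (Lemma~\ref{lem:curve}).

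The trace argument also removes the restrictions on the field and on the variety from the main theorem of \cite{HS25a}.

\begin{thm}[Theorem~\ref{thm:KH}]\label{thm:introKH}
Let $F$ be any field of characteristic $p$ with $[F:F^p]\le p^s$, and $X$ a projective smooth and geometrically irreducible scheme over $F$. For all $r\ge1$, the structure map induces an isomorphism
\[
KH_0^{(s)}(X,\Z/p^r)\xrightarrow{\simeq}H^{s+1}(F,\Z/p^r(s)).
\]
\end{thm}

In \cite{HS25a}, this is proved over finite fields, and for products of curves over local and global fields (with a condition on points in the global case). For the analogue away from the characteristic see \cite{HS25b}, and for related divisibility results see \cite{HS26}.

\subsection*{Notation}
For an abelian group $N$, we put $N/m=N/mN$. Valuations are real valued and are denoted by $v$. For a valued field $E$, we write $\cO_E$, $\fm_E$ and $\kappa_E$ for its valuation ring, maximal ideal and residue field. The absolute Galois group of $E$ is $G_E$. Algebraic extensions of $k$ are taken in a fixed algebraic closure $\kbar$, whose residue field is $\kapbar$.

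\section{Mackey products}

\subsection*{Mackey product}
We use Mackey functors as in \cite{Kah92} and \cite[Sect.~2]{HS25a}. The \textbf{Mackey product} $(\cM_1\otimesM\cdots\otimesM\cM_n)(F)$ is generated by multilinear symbols $\{x_1,\ldots,x_n\}_{L/F}$, where $L/F$ is finite and $x_i\in\cM_i(L)$. The relations are the \textbf{projection formula}
\begin{equation}\label{eq:PF}
\{x_1,\ldots,\tr_{L'/L}(y),\ldots,x_n\}_{L/F}=\{x_1,\ldots,y,\ldots,x_n\}_{L'/F},
\end{equation}
in which restriction maps are omitted. The following standard consequence of \eqref{eq:PF} (cf.~\cite{Kah92}) is used throughout.

\begin{lem}\label{lem:PF}
Let $i\ne j$. If $x_i\in\tr_{L'/L}\cM_i(L')$ and $\res_{L'/L}(x_j)\in m\cM_j(L')$ for some finite extension $L'/L$, then $\{x_1,\ldots,x_n\}_{L/F}$ is divisible by $m$. \qed
\end{lem}

\subsection*{Somekawa \texorpdfstring{$K$}{K}-groups}
Let $A_1,\ldots,A_n$ be abelian varieties over a perfect field $F$, and put $A=A_1\times\cdots\times A_n$. For $x=(x_1,\ldots,x_n)\in A(L)$, we write $\{x\}_{L/F}=\{x_1,\ldots,x_n\}_{L/F}$. The \textbf{Somekawa $K$-group}
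\[
S(F):=K(F;A_1,\ldots,A_n)
\]
is the quotient of $(A_1\otimesM\cdots\otimesM A_n)(F)$ by the Weil reciprocity law. This law says that, for every projective smooth curve $C$ and every morphism $\xi\colon C\to A$ over $F$, there is a well-defined map
\begin{equation}\label{eq:WR}
CH_0(C)\to S(F);\quad [c]\mapsto\{\xi(c)\}_{F(c)/F}.
\end{equation}
The groups $S(L)$ form a Mackey functor which commutes with filtered unions of fields. In particular, $S(F)/p^r\to S(L)/p^r$ is injective if $L$ is a union of extensions of $F$ of degree prime to $p$.

\section{Formal groups}

\subsection*{Deeply ramified fields}
\begin{dfn}\label{def:deep}
A finite extension $E'/E$ of valued fields satisfies $(\mathrm{Tr})$ if, for every $\epsilon>0$, there is $\lambda\in E'$ with $\Tr_{E'/E}(\lambda)=1$ and $v(\lambda)>-\epsilon$. An algebraic extension $F$ of $k$ is \textbf{deeply ramified} if all its finite extensions satisfy $(\mathrm{Tr})$.
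\end{dfn}

Such a field is perfect. In characteristic $0$, this is one of the equivalent conditions of \cite[Sect.~2]{CG96}. It holds whenever $F/k$ is Galois and $\Gal(F/k)$ is a $p$-adic Lie group with infinite inertia subgroup (loc.\ cit.). In characteristic $p$, it holds for every perfect $F$, since one can replace $\lambda$ by $\lambda^{1/p^m}$.

Every algebraic extension of a deeply ramified field is deeply ramified. Indeed, let $L'/L/F$ be finite extensions and take $\lambda$ for $L'/F$. The element $\mu=\Tr_{L'/L}(\lambda)$ has trace $1$, so that $v(\mu)\le0$, and $\lambda/\mu$ serves for $L'/L$. Infinite extensions follow by passing to the limit.

\subsection*{Norms and invariants}
For the rest of this section, $F$ is deeply ramified and $A$ is any abelian variety over $F$. By the semi-stable reduction theorem, there is a finite Galois extension $F'/F$ over which $A$ has \textbf{split semi-abelian reduction}. That is, $A_{F'}$ extends to a semi-abelian scheme $\cA$ over $\cO_{F'}$ whose special fiber has split toric part. This extension is unique, so $\Gal(F'/F)$ acts semilinearly on $\cA$. For a henselian valued extension $E'$ of $F'$, put
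\[
\Ah(E')=\Ker\bigl(\cA(\cO_{E'})\to\cA(\kappa_{E'})\bigr).
\]
For a henselian valued extension $E$ of $F$, put $\Ah(E)=A(E)\cap\Ah(EF')$.

The next lemma is a variant of \cite[Thm.~3.1]{CG96}. We include a proof, since our formal group need not be defined over $\cO_E$, and $E$ need not be algebraic over $k$.

\begin{lem}\label{lem:CG}
Let $E'/E$ be a finite Galois extension of henselian valued fields over $F$ which satisfies $(\mathrm{Tr})$, with $F'\subset E'$.
\begin{enumerate}
\item The map $\tr_{E'/E}\colon\Ah(E')\to\Ah(E)$ is surjective.
\item If $x\in A(E')$ satisfies $\sigma x-x\in\Ah(E')$ for all $\sigma\in\Gal(E'/E)$, then $x\in A(E)+\Ah(E')$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose local equations $t=(t_1,\ldots,t_g)$ of the zero section of $\cA$, where $g=\dim A$. By Hensel's lemma, $t\colon\Ah(E')\to\fm_{E'}^g$ is bijective. For $s>0$, let $\Ah_s$ be the subgroup on which all $v(t_j)\ge s$. Up to terms of order at least two with integral coefficients, the group law is the addition of coordinates, and $t(\sigma x)$ equals $M_\sigma\sigma(t(x))$ for a matrix $M_\sigma\in GL_g(\cO_{F'})$.

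For $x\in\Ah_s$ and $\mu\in E'$ with $v(\mu)\ge-s/8$, let $\mu\cdot x\in\Ah_{7s/8}$ be the point with coordinates $\mu t(x)$. Modulo $\Ah_{7s/4}$, it is additive in $\mu$ and in $x$, and $\sigma(\mu\cdot x)\equiv\sigma(\mu)\cdot\sigma(x)$. Take $\lambda\in E'$ of trace $1$ with $v(\lambda)>-s/8$.

Let $P$ be the Weil restriction of $A_{E'}$ to $E$. Recall that a smooth morphism of varieties over a henselian valued field is open on rational points.

\noindent
(1) For $x\in\Ah(E)\cap\Ah_s$, we have $\tr_{E'/E}(\lambda\cdot x)\equiv\sum_\sigma\sigma(\lambda)\cdot x\equiv x$ modulo $\Ah_{7s/4}$. By repeating this, $x$ is congruent modulo $\tr_{E'/E}\Ah(E')$ to points arbitrarily close to $0$. The trace morphism $P\to A$ is smooth, so $\tr_{E'/E}\Ah(E')$ is open in $A(E)$. Hence it contains $x$.

\noindent
(2) Put $c_\sigma=\sigma x-x$, and take $s>0$ with all $c_\sigma\in\Ah_s$. The point $y=\sum_\tau\tau(\lambda)\cdot c_\tau$ satisfies
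\[
\sigma y\equiv\sum_\tau\sigma\tau(\lambda)\cdot(c_{\sigma\tau}-c_\sigma)\equiv y-c_\sigma\mod\Ah_{7s/4}.
\]
By replacing $x$ with $x+y$ repeatedly, we can make all $c_\sigma$ arbitrarily close to $0$. The morphism $z\mapsto(\sigma z-z)_\sigma$ embeds $P/A$ in a power of $P$. Thus the image of $x$ in $(P/A)(E)$ can be made arbitrarily close to $0$. As $P\to P/A$ is smooth, this image then comes from $\Ah(E')$.
\end{proof}

\subsection*{Reduction}
Put $\At=A(\kbar)/\Ah(\kbar)$, and write $\widetilde x$ for the class of a point $x$. For finite extensions $L'/L/F$, we apply Lemma~\ref{lem:CG} to sufficiently large Galois extensions of $L$ and obtain
\begin{equation}\label{eq:red}
\Ah(L)\subset\tr_{L'/L}A(L'),\qquad A(L)/\Ah(L)\xrightarrow{\simeq}\At^{G_L}.
\end{equation}

\begin{lem}\label{lem:At}
There is an exact sequence of $G_F$-modules
\[
0\to\cA(\kapbar)\to\At\to\Sigma\to0,
\]
where $\Sigma\simeq(\Q/\Z)^e$ for some $e\ge0$, and $G_{F'}$ acts trivially on $\Sigma$. The wild inertia subgroup of $G_{F'}$ acts trivially on $\At$. For every subquotient $N$ of $\At$ and every $m\ge1$, the group $N/m$ is finite.
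\end{lem}

\begin{proof}
The scheme $\cA$ descends to the integers of a finite extension of $k$. Raynaud's uniformization (\cite{BL91}) gives $A(\kbar)=Q(\kbar)/Y$, where $Q$ is an extension of an abelian scheme by a split torus $D$ of some dimension $e$, and $Y$ is a lattice. It identifies $Q(\cO_{\kbar})$ with $\cA(\cO_{\kbar})$, compatibly with reduction. We have $Q(\kbar)=D(\kbar)\,Q(\cO_{\kbar})$ and $Q(\kbar)/Q(\cO_{\kbar})=\Q^e$. This gives the sequence, with $\Sigma=\Q^e/Y$. The second assertion holds because wild inertia acts trivially on $\kbar^\times/(1+\fm_{\kbar})$. Finally, $\At$ is a torsion group whose primary components are of cofinite type, and so are its subquotients.
\end{proof}

\begin{cor}\label{cor:curve}
For a projective smooth curve $C$ over $F$ and a finite extension $L/F$, the cokernel of $\tr_{L/F}\colon CH_0(C_L)\to CH_0(C)$ is finite.
\end{cor}

\begin{proof}
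We may enlarge $L$ so that every component of $C_L$ has a rational point. The cokernel is killed by $[L:F]$, so it is enough to consider cycles of degree $0$ on every component. Modulo transfers of such cycles, they form a subgroup of $J(F)/\tr_{L/F}J(L)$, where $J=\mathrm{Pic}^0_{C/F}$. This group is finite by \eqref{eq:red} and Lemma~\ref{lem:At}.
\end{proof}

\section{Somekawa \texorpdfstring{$K$}{K}-groups}
Throughout this section, $F$ is deeply ramified, $n\ge2$, and $A=A_1\times\cdots\times A_n$. We keep $F'$, $\cA$ and $\At$ as above. Since $A_j(\kbar)$ is divisible, Lemma~\ref{lem:PF} and \eqref{eq:red} show that a symbol with an entry in $\Ah_i(L)$ is divisible by $p$. Hence
\begin{equation}\label{eq:dep}
\text{the class of $\{x\}_{L/F}$ in $S(F)/p$ depends only on $\widetilde x\in\At^{G_L}/p$.}
\end{equation}
In particular, the symbols over any one field $L$ generate a finite subgroup of $S(F)/p$.

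We use Lang's theorem in the following form. For a semi-abelian variety over an algebraic extension of a finite field, the first Galois cohomology group vanishes and all trace maps are surjective.

\subsection*{Split reduction}
\begin{prop}\label{prop:split}
If $A$ has split semi-abelian reduction over $F$, then $S(F)$ is $p$-divisible.
\end{prop}

\begin{proof}
By passing to the fixed field of a Sylow subgroup, we may assume that $G_F$ is a pro-$p$ group. The inertia group then acts trivially on the divisible group $\At$. Take a symbol $\{x\}_{L/F}$. By \eqref{eq:red}, there is a finite unramified extension $L'/L$ with $x_2\in pA_2(L')+\Ah_2(L')$. By Lang's theorem, $\At^{G_{L'}}\to\Sigma$ and $\tr_{L'/L}\colon\cA(\kappa_{L'})\to\cA(\kappa_L)$ are surjective. On the divisible group $\Sigma$, the transfer is multiplication by $[L':L]$. Together with \eqref{eq:red}, this shows that $\tr_{L'/L}\colon A(L')\to A(L)$ is surjective. Now \eqref{eq:PF} and \eqref{eq:dep} give $\{x\}_{L/F}\in pS(F)$.
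\end{proof}

\subsection*{Lifting of curves}
In this subsection, we assume that $G_F$ is a pro-$p$ group and that $\kappa_F\neq\kapbar$. Then $G_{\kappa_F}\simeq\Z_p$, and $\kappa_F$ is an infinite algebraic extension of a finite field. By the Weil estimate, every geometrically integral curve over a finite extension of $\kappa_F$ has a rational point.

Let $M$ be the maximal unramified extension of $F'$, and put
\[
G=\Gal(F'/F),\qquad\Gamma=\Gal(M/F)\subset G\times G_{\kappa_F}.
\]
The inertia subgroup $I\subset\Gamma$ is finite, and we also regard it as a subgroup of $G$. The subgroup $\Gal(M/F')\simeq\Z_p$ is central in $\Gamma$ and meets $I$ trivially. By Lemma~\ref{lem:At}, $G_F$ acts on $\At$ through $\Gamma$.

Fix a subgroup $H\subset I$ which is normal in $\Gamma$. It acts on the special fiber of $\cA$ by automorphisms over $\kappa_{F'}$. Let $B$ be the image of the endomorphism $\sum_{h\in H}h$, which is a semi-abelian variety, and put
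\[
\Pi=\At^H/B(\kapbar).
\]
This is an extension of a subgroup of $\Sigma$ by a finite group. By Lemma~\ref{lem:At}, only finitely many automorphisms of this extension induce the identity on the quotient. Therefore some open subgroup $Z\subset\Gal(M/F')$ acts trivially on $\Pi$. We fix one.

We say that a finite extension $L\subset M$ of $F$ is \textbf{of type $H$} if $U=\Gal(M/L)$ satisfies $U\cap I=H$. For such $L$, the image of $x\in A(L)$ in $\Pi$ is called its \textbf{class}. All these constructions are compatible with the decomposition $A=\prod A_i$.

\begin{lem}\label{lem:class}
Let $L$ be of type $H$, and $U=\Gal(M/L)$.
\begin{enumerate}
\item The class map $A(L)\to\Pi^U=\Pi^{UZ}$ is surjective.
\item Let $b\in A(L)$ have class $0$. Then $b\in\tr_{L'/L}A(L')$ for every finite unramified extension $L'/L$, and $b\in pA(L')+\Ah(L')$ for some such $L'$.
\end{enumerate}
\end{lem}

\begin{proof}
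The group $U/H=G_{\kappa_L}$ acts semilinearly on $B_{\kapbar}$, and so defines a form of it over $\kappa_L$. Both assertions follow from Lang's theorem for this form, the divisibility of $B(\kapbar)$, and \eqref{eq:red}.
\end{proof}

The group $UZ$ has bounded index in $\Gamma$, but its inertia subgroup can be larger than $H$. An element of $\Pi^{UZ}$ therefore need not come from a point over the fixed field of $UZ$. The next lemma provides a curve in place of the missing point.

\begin{lem}\label{lem:curve}
Let $\Gamma_0\subset\Gamma$ be a subgroup containing $HZ$, let $F_0$ be its fixed field, and let $\pi\in\Pi^{\Gamma_0}$. There are a projective smooth curve $C$ and a morphism $\xi\colon C\to A$ over $F_0$ with the following property. For every $L$ of type $H$ with $\Gal(M/L)Z=\Gamma_0$, there is $c\in C(L)$ such that $\xi(c)$ has class $\pi$.
\end{lem}

\begin{proof}
Put $F_1=M^Z\supset F'$ and $\Delta=\Gal(F_1/F_0)$. Let $\kappa_0\subset\kappa_1$ be the residue fields of $F_0\subset F_1$, and let $\cO_u$ be the valuation ring of the maximal unramified subextension of $F_1/F_0$. We regard $H$ as a normal subgroup of $\Delta$.

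First, we construct a curve in the special fiber. The field $M^{HZ}$ is of type $H$, so there is $x_1\in A(M^{HZ})$ of class $\pi$. For $\sigma\in\Delta$, the element $\sigma\widetilde x_1-\widetilde x_1$ lies in $B(\kappa_1)$. The formula
\[
\sigma\ast b=\sigma(b)+(\sigma\widetilde x_1-\widetilde x_1)
\]
defines a semilinear action of $\Delta/H$ on the variety $B_{\kappa_1}$. Let $\Delta/H$ act on $\mathbb{A}^{\Delta/H}$ by permuting the coordinates. Choose a stable dense affine open subset $V\subset B_{\kappa_1}\times\mathbb{A}^{\Delta/H}$ on which the action is free. The quotient of $V$ is smooth and affine over the infinite field $\kappa_0$. By Bertini's theorem (\cite[Thm.~6.3]{Jou83}), a general linear curve section $\overline T$ of this quotient is smooth, and its inverse image $\overline T_1\subset V$ is geometrically irreducible over $\kappa_1$. We thus have an \'etale Galois cover $\overline T_1\to\overline T$ with group $\Delta/H$, and an equivariant morphism $\overline b\colon\overline T_1\to B_{\kappa_1}$.

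Next, we lift these data. After shrinking, $\overline T$ is the special fiber of a smooth affine curve $T$ over $\cO_{F_0}$. Let $R_0$ be the henselization of $T$ at the generic point $\eta$ of $\overline T$. Let $R_1$ be the finite \'etale $R_0$-algebra with residue field $\kappa_1(\overline T_1)$. It has an action of $\Delta/H$ and contains $\cO_u$ equivariantly. The ring
\[
R=R_1\otimes_{\cO_u}\cO_{F_1}
\]
is the henselization of a smooth curve over $\cO_{F_1}$ at the generic point of its special fiber. Hence it is a henselian valuation ring with the same value group as $F_1$. Let $\Delta$ act diagonally on $R$, let $E'$ be its fraction field, and put $E=(E')^\Delta$. The field $E$ is henselian, being algebraic over the fraction field of $R_0$. Moreover $E'=F_1\otimes_{F_0}E$. Thus $E'/E$ satisfies $(\mathrm{Tr})$, with $\lambda$ taken in $F_1$.

Lift $\overline b$ to a point $b\in\cA(R)$. The equivariance of $\overline b$ says that
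\[
\sigma(x_1+b)-(x_1+b)\in\Ah(E')\quad\text{for all }\sigma\in\Delta.
\]
By Lemma~\ref{lem:CG}~(2), we can change the lift $b$ so that $x_1+b$ is fixed by $\Delta$. Now replace $T$ by a sufficiently small connected affine \'etale neighborhood of $\eta$ whose special fiber is open in $\overline T$. Then $R_1$ extends to an \'etale Galois cover $T_1\to T$, and $b$ extends to a morphism
\[
b\colon T':=T_1\otimes_{\cO_u}\cO_{F_1}\to\cA
\]
which maps the special fiber into $B$. On the generic fiber, $x_1+b\colon T'_{F_1}\to A_{F_1}$ is $\Delta$-equivariant, so it descends to a morphism $T'_{F_1}/\Delta\to A_{F_0}$. Let $\xi\colon C\to A_{F_0}$ be its extension to the smooth compactification.

Finally, let $L$ be as in the statement, and put $L_1=LF_1$. The extension $L_1/L$ has Galois group $\Delta$ and inertia group $H$. Hence $L_u=L_1^H$ is unramified over $L$, and $T_1\otimes_{\cO_u}\cO_{L_u}$ descends to a smooth curve over $\cO_L$ with geometrically irreducible special fiber. This fiber has a rational point, which lifts by Hensel's lemma. We obtain a $\Delta/H$-equivariant morphism $\Spec(\cO_{L_u})\to T_1$ over $\cO_u$, and from it a $\Delta$-equivariant morphism $\Spec(\cO_{L_1})\to T'$ over $\cO_{F_1}$. The latter defines a point $c\in C(L)$. The point $\xi(c)-x_1$ lies in $\cA(\cO_{L_1})$ and reduces into $B$, so $\xi(c)$ has class $\pi$.
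\end{proof}

\subsection*{Finiteness theorem}
\begin{thm}\label{thm:main}
The group $S(F)$ is the direct sum of a finite $p$-group and a $p$-divisible group.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:split}, the subgroup $N=\tr_{F'/F}S(F')$ is $p$-divisible, and $S(F)/N$ is killed by $[F':F]$. Hence $p^rS(F)$ is $p$-divisible for large $r$. It is enough to show that $S(F)/p$ is finite, because an extension of a finite $p$-group by a $p$-divisible group splits.

For this, we may assume that $G_F$ is a pro-$p$ group. We use induction on $[F':F]$. The case $F'=F$ is Proposition~\ref{prop:split}, so let $F'\neq F$. Let $\overline S$ be the quotient of $S(F)/p$ by the images of $\tr_{F''/F}$ for the finitely many fields $F\subsetneq F''\subset F'$. By the induction hypothesis, it remains to show that $\overline S$ is finite.

Let $M$ be the maximal unramified extension of $F'$. For a finite extension $L/F$, the groups $G_L$ and $G_{L\cap M}$ have the same invariants in $\At$. By \eqref{eq:red} and \eqref{eq:dep}, a symbol over $L$ is, modulo $p$, a multiple of a symbol over $L\cap M$. Thus $\overline S$ is generated by the symbols over fields $L$ with
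\[
L\subset M,\qquad L\cap F'=F.
\]
If $\kappa_F=\kapbar$, the only such field is $F$, and we are done. Otherwise we are in the situation of the previous subsection.

For such a field $L$, put $U=\Gal(M/L)$ and $H=U\cap I$. Since $\Gamma$ is generated by $U$ and the central subgroup $\Gal(M/F')$, the group $H$ is normal in $\Gamma$. There are finitely many possibilities for $H$, and then for $\Gamma_0=UZ$. We fix them, and put $F_0=M^{\Gamma_0}\subset L$. The group $\Pi^{\Gamma_0}/p$ is finite, and we choose a set of representatives. By Lemma~\ref{lem:class}~(1), we can change $x\in A(L)$ by an element of $pA(L)$ so that its class is one of them. Hence we may also fix the class $\pi$ of $x$. We show that the resulting symbols $\{x\}_{L/F}$ lie in a finite subgroup of $\overline S$ which does not depend on $L$.

First, suppose $H=G$. Then $H=I$, so $F_0$ is of type $H$, and there is $y\in A(F_0)$ of class $\pi$. Write $x=y+b$, where $b$ has class $0$, and expand $\{x\}_{L/F}$ by multilinearity. A term containing two entries $b_i$ and $b_j$ vanishes modulo $p$, by Lemma~\ref{lem:class}~(2), \eqref{eq:PF} and \eqref{eq:dep}. A term containing at most one $b_i$ is a symbol over $F_0$, by \eqref{eq:PF}. The symbols over $F_0$ generate a finite subgroup.

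Next, suppose $H\neq G$. Take $\xi\colon C\to A$ and $c\in C(L)$ as in Lemma~\ref{lem:curve}, and write $x=\xi(c)+b$, where $b$ has class $0$. The field $F''=(F')^H$ is strictly larger than $F$, and $LF''/L$ is unramified. By Lemma~\ref{lem:class}~(2) and \eqref{eq:PF}, every term containing some $b_i$ is a transfer from $F''$. Therefore
\[
\{x\}_{L/F}=\{\xi(c)\}_{L/F}\quad\text{in }\overline S.
\]
By the Weil reciprocity law \eqref{eq:WR}, the right hand side lies in the image of the composite
\[
CH_0(C)\to S(F_0)\xrightarrow{\tr_{F_0/F}}\overline S.
\]
This composite kills the transfers from $CH_0(C_{F_0F'})$. Its image is finite by Corollary~\ref{cor:curve}.
\end{proof}

\begin{cor}\label{cor:T}
Let $X$ be a product of projective smooth and geometrically irreducible curves $X_i$ over $F$ with $X_i(F)\neq\emptyset$. Then $T(X)$ is the direct sum of a finite $p$-group and a $p$-divisible group. It is $p$-divisible if all the Jacobian varieties have split semi-abelian reduction.
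\end{cor}

\begin{proof}
Combine \eqref{eq:T} with Theorem~\ref{thm:main} and Proposition~\ref{prop:split}.
\end{proof}

\subsection*{Examples}
The finite summand need not vanish, however large $n$ is.

\begin{ex}\label{ex:nonzero}
Let $F=\Q_2(\mu_{2^\infty})$, and let $\chi$ be its unramified quadratic character. Let $E$ be the twist by $\chi$ of the Tate curve with parameter $4$. The function $u\mapsto v(u)/v(4)$ defines a continuous map $\tau$ from the Berkovich space of $E^n$ over $\mathbb{C}_2$ to $(\R/\Z)^n$. It satisfies $\tau(\sigma x)=\chi(\sigma)\tau(x)$ for $\sigma\in G_F$. For a zero-cycle $z$ on $E^n$, let $m(z)\in\Z/2$ be the number of its geometric points above $w=(1/2,\ldots,1/2)$, counted with multiplicity.

We claim that $m$ factors through $CH_0(E^n)$. Let $C$ be a projective smooth curve over $F$ with a map to $E^n$ and a finite map $f\colon C\to\mathbb{P}^1$. For a point $\eta$ of the segment from $0$ to $\infty$ in the Berkovich projective line, push the fiber $f^{-1}(\eta)$, with its multiplicities, to $(\R/\Z)^n$. The resulting cycle varies continuously with $\eta$. It is invariant under $-1$, because $\eta$ is fixed by $G_F$. Since $w$ is an isolated fixed point of $-1$, the parity of the multiplicity at $w$ is locally constant in $\eta$. This proves the claim.

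The class $a$ of $u=2$ is a rational point of order two on $E$. Under \eqref{eq:T}, the symbol $\{a,\ldots,a\}_{F/F}$ corresponds to the cycle $([a]-[0])^{\times n}$, on which $m$ takes the value $1$. Hence $K(F;E,\ldots,E)/2\neq0$ for every $n\ge2$.
\end{ex}

The Weil reciprocity law cannot be omitted from the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:infinite}
For every $p$, there are a deeply ramified extension $F$ of $\Q_p$ and an abelian variety $A$ over $F$ such that the $n$-fold Mackey product $(A\otimesM\cdots\otimesM A)(F)/p$ is infinite for all $n\ge2$.
\end{prop}

\begin{proof}
Let $F$ be the fixed field of a pro-$p$ Sylow subgroup of the absolute Galois group of $\Q_p(\mu_{p^\infty})$. As $F^\times/p$ is infinite, there is a Galois extension $F'/F$ with group $G=(\Z/p)^2$ and trivial residue extension. In the notation above, $\Gamma=G\times\Z_p$. Write $G=H\times\langle h\rangle$ with $H$ of order $p$.

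Let $\Lambda$ be a third syzygy of the $\Z[G]$-module $\Z$. Let $E$ be an elliptic curve with good ordinary reduction, and let $A$ be the twist of $E\otimes\Lambda$ by $F'/F$. The $p$-primary part of $\At$ is isomorphic to $\Lambda\otimes\Q_p/\Z_p$ as a $G$-module. For subgroups $G'\subset G$, dimension shifting gives
\[
\widehat H^0(G',\At)\simeq H^1(G',\Lambda)\simeq\widehat H^{-2}(G',\Z)=G'.
\]
In particular, $\Phi:=\widehat H^0(H,\At)\simeq\Z/p$, and the pro-$p$ group $\Gamma$ acts trivially on $\Phi$. The restriction $\widehat H^0(G,\At)\to\Phi$ is the group-theoretic transfer $g\mapsto g^p$, so it is zero.

For $a\ge1$, let $L_a$ be the fixed field of the closed subgroup $U_a\subset\Gamma$ generated by $H$ and $(h,p^a)$. This field is of type $H$. As in Lemma~\ref{lem:class}~(1), the natural map $\chi_a\colon A(L_a)\to\Phi$ is surjective. It has the following two properties.

First, $\chi_a$ kills the points defined over a proper subfield of $L_a$ containing $F$. Indeed, $\Gamma/U_a$ is cyclic and its subgroup of order $p$ is generated by $h$, so such points are fixed by $G$.

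Second, $\chi_a$ kills the transfers from every proper finite extension $L'/L_a$. We may assume $[L':L_a]=p$. If $L'\not\subset M$, the transfer is multiplication by $p$ on $\At^{U_a}$. If $L'/L_a$ is unramified, it induces multiplication by $p$ on $\Phi$. In the remaining case, it is the norm for $H$.

Define $\phi_a(\{x_1,\ldots,x_n\}_{L/F})$ to be $\chi_a(x_1)\cdots\chi_a(x_n)\in\Z/p$ if $L\simeq L_a$ over $F$, and $0$ otherwise. Since $n\ge2$, the two properties show that $\phi_a$ respects \eqref{eq:PF}. The homomorphisms $\phi_a$ for $a\ge1$ are linearly independent.
\end{proof}

\section{Kato homology}
In this section, $F$ is any field of characteristic $p$ with $[F:F^p]\le p^s$, and $X$ is a projective smooth and geometrically irreducible scheme of dimension $d$ over $F$. Put $H^{j+1}_{p^r}(E)=H^{j+1}(E,\Z/p^r(j))$. The $0$-th \textbf{Kato homology group} (\cite{Kat86}) is
\[
KH_0^{(s)}(X,\Z/p^r)=\operatorname{Coker}\Bigl(\bigoplus_{x\in X_1}H^{s+2}_{p^r}(F(x))\to\bigoplus_{x\in X_0}H^{s+1}_{p^r}(F(x))\Bigr),
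\]
where $X_j$ is the set of points of dimension $j$. Consider the Mackey functor $\cM(E)=CH^{d+s}(X_E,s)$, and let $\cM^0$ be the kernel of the push-forward $\cM\to K^M_s$.

\begin{lem}\label{lem:sep}
Let $E$ be the separable closure of a finite extension of $F$. Then $\cM^0(E)$ is $p$-divisible.
\end{lem}

\begin{proof}
Fix $x_0\in X(E)$. The group $\cM(E)$ is generated by transfers of products $[x]\cdot b$, where $E_1/E$ is finite, $x\in X(E_1)$, and $b=\{b_1,\ldots,b_s\}\in K_s^M(E_1)$ (see \cite[Sect.~2]{HS25a}). Hence $\cM^0(E)$ is generated by the transfers of the elements $([x]-[x_0])\cdot b$.

The norm $K_s^M(E_1^{1/p})/p\to K^M_s(E_1)/p$ is surjective. Indeed, if $b_1,\ldots,b_s$ are $p$-independent, then they form a $p$-basis, and $b$ is the norm of $\{b_1^{1/p},\ldots,b_s^{1/p}\}$. Otherwise $b$ is divisible by $p$, by the Bloch-Gabber-Kato theorem (\cite[Thm.~2.1]{BK86}). The same holds for each of the fields $E_1^{1/p^m}$. Their union is algebraically closed, so $[x]-[x_0]$ becomes divisible by $p$ over one of them. The projection formula now gives the assertion.
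\end{proof}

Let $\wp$ be the Artin-Schreier-Witt map on $W_r$. In \cite[Sect.~4]{HS25a}, Hiranouchi and Sugiyama construct a surjection
\[
\psi\colon(W_r\otimesM\cM)(F)/\wp\twoheadrightarrow KH_0^{(s)}(X,\Z/p^r).
\]
Its composite with the push-forward $f_\ast\colon KH_0^{(s)}(X,\Z/p^r)\to H^{s+1}_{p^r}(F)$ is the map induced by $\cM\to K_s^M$, followed by the extended differential symbol
\[
(W_r\otimesM K_s^M)(F)/\wp\xrightarrow{\simeq}H^{s+1}_{p^r}(F).
\]

\begin{thm}\label{thm:KH}
The maps $\psi$ and $f_\ast$ are isomorphisms for all $r\ge1$.
\end{thm}

\begin{proof}
It is enough to show that $(W_r\otimesM\cM)(F)\to(W_r\otimesM K_s^M)(F)$ is bijective. The functor $W_r$ is killed by $p^r$, and its traces for separable extensions are surjective. Lemma~\ref{lem:PF} and Lemma~\ref{lem:sep} give $W_r\otimesM\cM^0=0$. By right exactness, we may replace $\cM$ by its image $\cM'\subset K_s^M$.

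Choose a finite separable extension $F'/F$ with $X(F')\neq\emptyset$, and $\lambda\in W_r(F')$ of trace $1$. The functors $\cM'$ and $K_s^M$ agree on extensions of $F'$. For a finite extension $E/F$, write $E\otimes_FF'=\prod_iE_i$. The rule
\[
\{a,b\}_{E/F}\mapsto\sum_i\{\lambda a,b\}_{E_i/F}
\]
respects \eqref{eq:PF}, since multiplication by $\lambda$ commutes with restrictions and traces over $F'$. It therefore defines a map $(W_r\otimesM K_s^M)(F)\to(W_r\otimesM\cM')(F)$. As $\sum_i\Tr_{E_i/E}(\lambda a)=a$, this map is the required inverse.
\end{proof}

\end{document}
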